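# Resonant amplification of envelope solitons behind a bottom step

Claude

*Autonomous unpublished manuscript*

**Abstract**

An envelope soliton which passes over a bottom step into deeper water splits into secondary solitons and a residual wave. The sum of their amplitudes, $a_{max}$, has been proposed as the maximum wave amplitude behind the step. It grows without limit with the transmission parameter $\mu$. We determine when and where this amplitude is actually reached for large $\mu$, within the nonlinear Schrödinger equation and with the residual wave retained. We prove that a wave comparable with $a_{max}$ can arise only near the distances $jL/r$, where $L$ is an explicit length, $r$ is odd, and $j\mu$ is within $O(\mu^{-2})$ of a half-integer. Its height is asymptotically at most $a_{max}/r$. The proposed formula is asymptotically exact when $\mu$ is irrational or has an even denominator. It overestimates the largest wave by an unbounded factor when $\mu$ is an integer or has an odd denominator much smaller than $\mu^2$. For a typical step, any fixed fraction of $a_{max}$ is first reached at a distance of the order of $\mu^2L$.

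## 1. Introduction

Abrupt changes of depth are known to promote anomalously high surface waves (see, e.g., (Trulsen et al., 2020)). A simple mechanism of this kind was described by Ducrozet, Slunyaev & Stepanyants (2021). An envelope soliton entering deeper water turns into a bound state of about $\mu$ secondary solitons, accompanied by a quasi-linear wave. Assuming that these components eventually add up in phase, the cited authors obtained a formula for the maximum amplitude $a_{max}$. They checked it numerically for up to three solitons. The formula predicts unlimited amplification when the dimensionless depth before the step approaches $1.363$, since then $\mu\to\infty$. Its solitonic part had appeared earlier in the problem of rapid wave pumping (Slunyaev et al., 2015).

The addition of amplitudes is well understood when the phases can be chosen freely (Akhmediev & Mitzkevich, 1991; Sun, 2016). The sum of the partial amplitudes is a sharp bound for multisoliton solutions (Girotti et al., 2025), and there is a similar bound for finite-gap solutions (Bertola & Tovbis, 2017). Many synchronized solitons form the rogue wave of infinite order (Bilman et al., 2020; Gkogkou et al., 2026). Buckingham et al. (2025) proved that such synchronization occurs for reflectionless approximations of a semicircular pulse, whose soliton frequencies are equidistant.

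Behind a step the phases cannot be chosen, and the frequencies depend quadratically on the soliton number. The semiclassical theory of the corresponding sech-shaped pulse (Kamvissis et al., 2003; Lyng & Miller, 2007) describes distances of the order of $L/\mu$, where $L$ is the recurrence length defined below. To our knowledge, the size of the largest wave over all distances has remained undetermined.

In the present work we show that it depends on the arithmetic properties of $\mu$. In Section 2 the problem is formulated and the soliton phases are calculated. In Section 3 an explicit lower bound for the amplitude at the resonant distances is derived. The main result is proved in Section 4: away from the resonances, *no wave comparable with $a_{max}$ appears at any distance*. In Section 5 we obtain necessary and sufficient conditions for the asymptotic validity of the formula for $a_{max}$, and estimate the distance required for the amplification. Section 6 contains concluding remarks.

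## 2. The analytic theory for the transmitted wavetrain

### 2.1. Statement of the problem

We use the model of Ducrozet et al. (2021). The envelopes before and behind the step obey the nonlinear Schrödinger (NLS) equations

$$i\left(\frac{\partial A_{1,2}}{\partial x}+\frac1{C_{1,2}}\frac{\partial A_{1,2}}{\partial t}\right)+\beta_{1,2}\frac{\partial^2A_{1,2}}{\partial t^2}+\alpha_{1,2}|A_{1,2}|^2A_{1,2}=0 \tag{1}$$

with positive coefficients. The incident wave is a soliton of amplitude $a$. At the step, $x=0$, we have $A_2=TA_1$, where $T$ is the linear transmission coefficient. Put

$$S=\sqrt{\frac{\alpha_2\beta_1}{\alpha_1\beta_2}},\qquad \mu=TS,\qquad L=\frac{\pi S^2}{2\alpha_2a^2},$$

$$A_2=\frac aS\,u(X,\tau),\qquad X=\frac{\pi x}{2L},\qquad \tau=a\sqrt{\frac{\alpha_1}{2\beta_1}}\left(t-\frac x{C_2}\right). \tag{2}$$

Then

$$iu_X+\tfrac12u_{\tau\tau}+|u|^2u=0,\qquad u(0,\tau)=\mu\operatorname{sech}\tau . \tag{3}$$

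We assume that $\mu\ge1$ and write $\mu=N+\nu$, where $N$ is an integer and $-1/2<\nu\le1/2$. The secondary solitons have the amplitudes $a_n=2az_n/S$, where

$$z_n=\mu-n+\tfrac12,\quad n=1,\dots,N,\qquad \sigma\equiv2\sum_{n=1}^Nz_n=\mu^2-\nu^2. \tag{4}$$

In this notation, Eq. (29) of Ducrozet et al. (2021) reads

$$a_{max}=\sum_{n=1}^Na_n+a_{pw}=\frac aS(\sigma+|\nu|),\qquad a_{pw}=\frac aS|\nu|. \tag{5}$$

Since $\mu^2\le\sigma+|\nu|\le\mu^2+1/4$, it predicts the peak value $|u|\approx\mu^2$, that is, the amplification $a_{max}/a\approx T\mu$.

The solution of Eq. (3) is a Schwartz function of $\tau$ for every $X$. It conserves $\|u\|_2^2=2\mu^2$ and $\|u_\tau\|_2^2-\|u\|_4^4=\frac23\mu^2-\frac43\mu^4<0$. Together with the inequality $\|u\|_\infty^2\le\|u\|_2\|u_\tau\|_2$, this gives

$$\|u_\tau\|_2\le2^{3/2}\mu^3,\qquad \|u\|_\infty\le2\mu^2. \tag{6}$$

### 2.2. Scattering data

Consider the scattering problem of Zakharov & Shabat (1972),

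$$\Psi_\tau=\begin{pmatrix}z&u\\-\bar u&-z\end{pmatrix}\Psi,\qquad \operatorname{Re}z\ge0.$$

Let $\Psi_-\sim(e^{z\tau},0)^T$ as $\tau\to-\infty$, and $\Psi_+\sim(0,e^{-z\tau})^T$ as $\tau\to+\infty$. The matrix $J(z)=(\Psi_-e^{-z\tau},\Psi_+e^{z\tau})$ is analytic in the right half-plane and continuous up to its boundary. Its first column satisfies

$$J_{11}(\tau)=1+\int_{-\infty}^\tau uJ_{21}\,d\tau',\qquad J_{21}(\tau)=-\int_0^\infty e^{-2zs}(\bar uJ_{11})(\tau-s)\,ds, \tag{7}$$

and $\partial_\tau(|J_{11}|^2+|J_{21}|^2)=-4\operatorname{Re}z\,|J_{21}|^2$. The second column obeys the mirror relations. Hence *both columns have length at most one*, with equality for imaginary $z$.

For fixed $\mu$, $X$, $\tau$ and $z\to+\infty$, these relations give

$$J=I-\frac1{2z}\begin{pmatrix}\int_{-\infty}^\tau|u|^2&u\\ \bar u&\int_\tau^\infty|u|^2\end{pmatrix}+o(z^{-1}). \tag{8}$$

We also need a uniform version. Let $w=\mu^2/z\in(0,1]$. By Eq. (7), $\|J_{21}\|_2\le\|u\|_2/(2z)$, so that $|J_{11}-1|\le w$. Substituting this back and using Eq. (6) with $|u(\tau-s)-u(\tau)|\le\sqrt s\,\|u_\tau\|_2$, we find

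$$J_{11},J_{22}=1+O(w),\qquad J_{12},\overline{J_{21}}=-\frac{uw}{2\mu^2}+O(w^{3/2}), \tag{9}$$

with absolute constants.

The scattering data of Eq. (3) were found by Satsuma & Yajima (1974); see also (Lyng & Miller, 2007). The determinant is

$$\det J=b(z)\frac{\Gamma^2(z+\frac12)}{\Gamma(z+\frac12+\nu)\Gamma(z+\frac12-\nu)},\qquad b(z)=\prod_{n=1}^N\frac{z-z_n}{z+z_n}. \tag{10}$$

In particular, $|\det J(i\lambda)|^2=1-\sin^2\pi\nu/\cosh^2\pi\lambda$. At $z=z_n$ one has $\Psi_-=(-1)^ne^{-2iz_n^2X}\Psi_+$, that is,

$$J(z_n)\begin{pmatrix}1\\-c_n\end{pmatrix}=0,\qquad c_n=(-1)^n\exp(-2z_n\tau-2iz_n^2X). \tag{11}$$

### 2.3. Phases of the secondary solitons

Since $z_{n-m}=z_n+m$, we have

$$c_{n-m}=c_n\rho_n^{\,m}e^{-2iXm^2},\qquad \rho_n=-\exp(-2\tau-4iXz_n). \tag{12}$$

Let $X=\pi j/(2r)+\delta$, where the integers $j$ and $r\ge1$ are coprime. Define the detuning $\theta\in(-\pi,\pi]$ by $e^{i\theta}=-e^{-2\pi ij\mu}$, so that

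$$|\theta|=2\pi\Delta_j,\qquad \Delta_j\equiv\operatorname{dist}\left(j\mu,\ \mathbb Z+\tfrac12\right). \tag{13}$$

Then

$$c_n=\chi_ne^{\varphi(z_n)},\qquad \varphi(z)=\left(\frac{i\theta}r-2\tau\right)z-2i\delta z^2,\qquad \chi_n=(-1)^ne^{-i(\pi jz_n^2+\theta z_n)/r}. \tag{14}$$

The sequence $\chi_n$, defined by this formula for all integers $n$, has the period $r$. Indeed, $\chi_{n-r}/\chi_n=-(-1)^{r+j+rj}=1$, because $j$ and $r$ are not both even.

## 3. Wave amplitude at the resonant distances

At $x=jL$ and $\tau=0$, Eq. (14) reduces to $c_n=\chi e^{i\theta z_n}$ with $|\chi|=1$. Thus the single condition $\Delta_j=0$ synchronizes all the solitons. The following estimate allows for both the detuning and the residual wave.

**Theorem 1.** *For every $\mu\ge1$ and every integer $j\ge1$, the amplitude at $x=jL$, $\tau=0$ satisfies*

$$|A_2|\ge\left[1-\left(e^{2\pi\sigma\Delta_j}-1\right)^2\right]\sum_{n=1}^Na_n-a_{pw}. \tag{15}$$

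*Proof.* Let $\mathcal K$ be the span of the functions $1/(z+z_n)$, with the norm $\|h\|^2=\frac1{2\pi}\int|h(i\lambda)|^2d\lambda$. Suppose that $h\in\mathcal K$, $|\chi|=1$, and $c_n=\chi[1+h(z_n)]$ for all $n$ in some set $\mathcal N\subset\{1,\dots,N\}$. The bounded analytic function

$$\Phi(z)=\tfrac12\,(1,\,-\bar\chi)\,J(z)\begin{pmatrix}1\\-\chi[1+h(z)]\end{pmatrix}$$

vanishes at $z_n$ for $n\in\mathcal N$. By Eq. (8),

$$\Phi=1-\frac{\mu^2-\operatorname{Re}(\chi u)-h_1}{2z}+o(z^{-1}),\qquad h_1=\lim_{z\to\infty}zh(z).$$

On the imaginary axis the columns of $J$ are unit vectors. By Eq. (10), their scalar product has the modulus $p(\lambda)=|\sin\pi\nu|/\cosh\pi\lambda$. Therefore $\|J\|^2=1+p$ there, and

$$2\ln|\Phi|\le\ln(1+p)+\operatorname{Re}h+\tfrac12|h|^2 .$$

Moreover, $\int\ln(1+p)\,d\lambda=\pi(|\nu|-\nu^2)$. This follows by differentiation with respect to $|\nu|$ from the integral $\int_{-\infty}^\infty ds/(\cosh s+\cos\vartheta)=2\vartheta/\sin\vartheta$.

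Divide $\Phi$ by $\prod_{n\in\mathcal N}(z-z_n)/(z+z_n)$, and bound the logarithm of the modulus of the quotient by its Poisson integral. Multiply by $2z$ and let $z\to+\infty$. The terms with $h_1$ cancel, and we obtain

$$|u|\ge4\sum_{n\in\mathcal N}z_n-\mu^2-|\nu|+\nu^2-\|h\|^2. \tag{16}$$

If $\mathcal N$ includes all the solitons, the right-hand side equals $\sigma-|\nu|-\|h\|^2$.

To construct $h$ we use the compressed multiplication operator (Sarason, 1967). For $f\in\mathcal K$ one has $\langle f,1/(z+z_n)\rangle=f(z_n)$. The function $1-b\in\mathcal K$ equals one at all $z_n$. Hence $f_1\equiv\lim zf=\langle f,1-b\rangle$, and $\|1-b\|^2=\sigma$.

The operator $Zf=zf-f_1b$ acts in $\mathcal K$ and multiplies the value at $z_n$ by $z_n$. Its adjoint is $Z^*f=f_1-zf$, as is seen on the basis $1/(z+z_n)$. Thus $Z+Z^*=\langle\,\cdot\,,1-b\rangle(1-b)$, and

$$\sigma^2=\operatorname{tr}(Z+Z^*)^2=2\operatorname{tr}ZZ^*+2\sum z_n^2 .$$

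It follows that $\|Z\|\le\sigma$. The function $h=(e^{i\theta Z}-1)(1-b)$ takes the required values $e^{i\theta z_n}-1$, and $\|h\|^2\le\sigma(e^{|\theta|\sigma}-1)^2$. Substitution into Eq. (16) gives Eq. (15). ∎

For example, if $\mu=7/2$, the amplitude at $x=L$ is at least $\frac{23}{7}Ta$, whereas $a_{max}=\frac{25}7Ta$.

Equation (16) also applies at $x=jL/3$, $\tau=0$, when $j$ is not divisible by 3 and $\Delta_j=0$. The ratios $\chi_{n+1}/\chi_n$ then run through the cube roots of unity, so two thirds of the solitons have a common phase. Taking these as $\mathcal N$, and $h=0$, we obtain

$$|u|\ge\mu^2/3-O(\mu). \tag{17}$$

## 4. Location of the highest waves

The absence of full synchronization does not by itself exclude a wave comparable with $a_{max}$, as Eq. (17) shows. We now prove that every such wave requires a resonance.

**Theorem 2.** *For every $\gamma\in(0,1]$ there are constants $B$ and $\mu_0$, depending only on $\gamma$, with the following property. If $\mu\ge\mu_0$ and $|A_2(x,t)|\ge\gamma a_{max}$ at some $x\ge0$ and $t$, then there are coprime positive integers $j$ and $r$ such that*

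$$r\ \text{is odd},\qquad r\le\frac1\gamma,\qquad \left|\frac xL-\frac jr\right|\le\frac B{\mu^4},\qquad|\tau|\le\frac B{\mu^2},\qquad\Delta_j\le\frac B{\mu^2}. \tag{18}$$

Consider any sequence of triples $(\mu,X,\tau)$ with $\mu\to\infty$ and $X\ge0$. No bound on $X$ or $\tau$ is assumed, and we pass to subsequences freely. By Eq. (6) we may suppose that $u(X,\tau)/\mu^2\to U$. Put $H=|U|$.

We will show that if $H>0$, then along a subsequence $X=\pi j/(2r)+\delta$ with a fixed odd $r\le1/H$, and

$$\delta=O(\mu^{-4}),\qquad\tau=O(\mu^{-2}),\qquad\theta=O(\mu^{-2}). \tag{19}$$

This proves the theorem, since counterexamples for $B=\mu_0=1,2,\dots$ would form a sequence with no such subsequence. The value $j=0$ is excluded because $\Delta_0=1/2$.

### 4.1. The limit of a large number of solitons

We rescale the spectral parameter as in the theory of rogue waves of infinite order (Bilman et al., 2020). By Montel's theorem we may assume that

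$$J(\mu^2/w)\to K(w)$$

locally uniformly for $\operatorname{Re}w>0$. Equation (10) gives $\det K=e^{-w}$. The columns of $K$ have length at most one, and $|\det K|=1$ on the imaginary axis. Hence the boundary values of $K$ are unitary almost everywhere, and $\|K\|\le1$. By Eq. (9), for $w\to+0$,

$$K_{11},K_{22}=1+O(w),\qquad K_{12},\overline{K_{21}}=-\tfrac12Uw+O(w^{3/2}). \tag{20}$$

Below, $(P,Q)$ denotes either row of $J$ or the half-sum of the two rows, and $(P_\infty,Q_\infty)$ is its limit. Thus

$$|P|,|Q|\le1,\qquad P(z_n)=c_nQ(z_n).$$

**Lemma 1.** *Let $0\le\varepsilon\le1$. If $K_{12}K_{21}=O(e^{-(1-\varepsilon)w})$ for real $w\to+\infty$, then $H\le\varepsilon$. The assumption holds if $P_\infty Q_\infty=O(e^{-(1-\varepsilon)w})$ for all three choices of $(P,Q)$.*

*Proof.* The function $g=-e^wK_{12}K_{21}$ is bounded in the strip $0<\operatorname{Re}w<1$. By unitarity, its boundary values on the imaginary axis are $|K_{12}|^2\in[0,1]$. It therefore extends by reflection to an entire function of exponential type.

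The function $e^{-\varepsilon w}g$ is bounded on the imaginary and positive real axes. By the Phragmén–Lindelöf principle it is bounded in both right quadrants, so the type of $g$ is at most $\varepsilon$.

Bernstein's inequality states that $\sup|f'|\le\varepsilon\sup|f|$ on a line, for an entire function $f$ of type at most $\varepsilon$ (Boas, 1954). Applying it twice to $g-1/2$, we get $|g''(0)|\le\varepsilon^2/2$. Equation (20) gives $g''(0)=-H^2/2$, whence $H\le\varepsilon$.

Finally, $K_{11}K_{22}+K_{12}K_{21}=e^{-w}+2K_{12}K_{21}$ is a linear combination of the three products $P_\infty Q_\infty$. ∎

In particular, $H\le1$ for every sequence.

**Lemma 2.** *Let functions $F$ of $w=\mu^2/z$ be analytic for $\operatorname{Re}w>1$ and satisfy $|F|\le B_1|w|^p$ there. Suppose that they vanish to order at least $m$ at all the points $z_n$, with $o(\mu)$ exceptions. Here $B_1$, $p$ and $m$ do not depend on $\mu$. Then, for real $w>1$,*

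$$\limsup|F(w)|\le B_1w^pe^{-m(w-1)}.$$

*Proof.* The zeros $w_n=\mu^2/z_n$ exceed $\mu$. The maximum principle in the half-plane gives

$$|F(w)|\le B_1w^p\prod\left|\frac{w_n-w}{w_n+w-2}\right|^m .$$

The product tends to $e^{-m(w-1)}$, because $\sum2/w_n\to1$ by Eq. (4). ∎

### 4.2. Selection of the distance

Let $s=o(\mu)$ be positive integers such that $e^{4iXs^2}\to\omega$. We claim that

$$H=0\quad\text{unless }\omega\text{ is a root of unity}. \tag{21}$$

To prove this, we construct a determinant which has zeros of high order at the points $z_n$ and tends to a power of $P_\infty Q_\infty$. The idea is borrowed from Diophantine approximation. It combines auxiliary functions of many variables (Roth, 1955), interpolation determinants (Laurent, 1994), and bases ordered by their vanishing (Corvaja & Zannier, 2002).

Fix $k\ge1$, and put $\mathcal D=\{1,2,4,\dots,2^{2k-1}\}$ and $D=\binom{2k}k$. For a $k$-element subset $\mathcal I\subset\mathcal D$, let $[\mathcal I]$ be the sum of its elements. These $D$ sums are distinct. For $l=0,\dots,D-1$ define

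$$Y_{\mathcal I,l}(z)=\prod_{d\in\mathcal I}e^{2iXs^2(d+l)^2}P\big(z+s(d+l)\big)\prod_{d\in\mathcal D\setminus\mathcal I}Q\big(z+s(d+l)\big). \tag{22}$$

The determinant $F=\det Y$ is analytic and bounded by $D!$ in the right half-plane.

*Zeros of the determinant.* Let $n>s(2^{2k-1}+D)$, which excludes only $o(\mu)$ indices. Write $Q_{dl}=Q(z+s(d+l))$. By Eq. (12),

$$e^{2iXs^2(d+l)^2}P\big(z+s(d+l)\big)=c_n\rho_n^{\,s(d+l)}(Q_{dl}+R_{dl}),\qquad R_{dl}(z_n)=0 .$$

Remove the nonzero constant factors $c_n^k\rho_n^{s[\mathcal I]}$ from the rows of $Y$, and $\rho_n^{skl}$ from its columns. The entries become

$$\sum_{\mathcal A\subset\mathcal D}\mathbf 1_{\mathcal A\subset\mathcal I}\prod_{d\in\mathcal A}R_{dl}\prod_{d\in\mathcal D\setminus\mathcal A}Q_{dl}.$$

Let $\mathcal V_m\subset\mathbb C^D$ be spanned by the vectors $(\mathbf 1_{\mathcal A\subset\mathcal I})_{\mathcal I}$ with $|\mathcal A|\le m$. Every column belongs to $\mathcal V_m$ up to $O((z-z_n)^{m+1})$. For $|\mathcal A|\le m\le k$ we have

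$$\sum_{\mathcal A'\supset\mathcal A,\ |\mathcal A'|=m}\mathbf 1_{\mathcal A'\subset\mathcal I}=\binom{k-|\mathcal A|}{m-|\mathcal A|}\mathbf 1_{\mathcal A\subset\mathcal I},$$

so that $\dim\mathcal V_m\le\binom{2k}m$.

Choose a basis adapted to the chain $\mathcal V_0\subset\mathcal V_1\subset\cdots$. In this basis at least $D-\binom{2k}m$ rows vanish at $z_n$ to an order greater than $m$. The order of the zero of $F$ is therefore at least

$$\sum_{m=0}^{k-1}\left[D-\binom{2k}m\right]=kD(1-\varepsilon_k),\qquad\varepsilon_k=\frac{4^k-D}{2kD}<\frac1{\sqrt k}. \tag{23}$$

Here we used $D\ge4^k/(2\sqrt k)$.

*Limit of the determinant.* At $z=\mu^2/w$ the shifts in Eq. (22) are negligible. Up to unimodular row and column factors, $Y_{\mathcal I,l}$ tends to $(P_\infty Q_\infty)^k\omega^{l[\mathcal I]}$. The Vandermonde formula gives

$$|F|\to|P_\infty Q_\infty|^{kD}\prod_{[\mathcal I]<[\mathcal I']}\left|\omega^{[\mathcal I]}-\omega^{[\mathcal I']}\right|.$$

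If $\omega$ is not a root of unity, the last product is nonzero. Lemma 2 and Eq. (23) then give $P_\infty Q_\infty=O(e^{-(1-\varepsilon_k)w})$, and Lemma 1 gives $H\le\varepsilon_k$. Since $k$ is arbitrary, Eq. (21) follows.

For the rest of this section let $H>0$. Taking $s=1$, we see that along a subsequence $e^{4iX}$ tends to a root of unity of some exact order $r$. Hence $X=\pi j/(2r)+\delta$ with $j$ coprime to $r$ and $\delta\to0$. The integer $j$ may depend on $\mu$.

Suppose that $\mu^2|\delta|\to\infty$ along a subsequence on which $\delta$ has a constant sign. Let $s$ be the multiple of $r$ nearest to $|\delta|^{-1/2}$. Then $s=o(\mu)$ and $e^{4iXs^2}\to e^{\pm4i}$, which is not a root of unity. This contradicts Eq. (21). Consequently, $\delta'\equiv4r\mu^2\delta$ is bounded.

### 4.3. Selection of the transmission parameter

By Eq. (14),

$$c_{n-r}/c_n=\rho\,e^{-4ir\delta z_n},\qquad\rho=\exp(i\theta-2r\tau-2ir^2\delta).$$

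Therefore the function

$$F=\big[P(z+r)Q(z)-P(z)Q(z+r)\big]+\left(1-\rho e^{-i\delta'/w}\right)P(z)Q(z+r) \tag{24}$$

vanishes at all $z_n$ with $n>r$.

Cauchy's estimate gives $|P'|,|Q'|\le1/\operatorname{Re}z$. For $\operatorname{Re}w>1$ the square bracket is thus bounded by $2r/\operatorname{Re}z\le2r|w|^2/\mu^2$. The second term is $O(\Lambda)$ there, where

$$\Lambda=|1-\rho|+|\rho\delta'|.$$

Suppose that $\mu^2\Lambda\to\infty$ along a subsequence. Then $F/\Lambda=O(|w|^2)$ uniformly, and along a further subsequence $F/\Lambda\to R(w)P_\infty Q_\infty$. Here

$$R(w)=\lim\frac{1-\rho e^{-i\delta'/w}}\Lambda=R_0+\frac{R_1}w+O(w^{-2}),\qquad|R_0|+|R_1|=1 .$$

Hence $1/R=O(w)$ for large real $w$, and Lemma 2 gives $P_\infty Q_\infty=O(w^3e^{-w})$. Lemma 1 now yields $H=0$, a contradiction.

Thus $\Lambda=O(\mu^{-2})$. This means that $\rho=1+O(\mu^{-2})$ and $\delta'=O(\mu^{-2})$, which proves Eq. (19).

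### 4.4. Wave heights at the fractional distances

It remains to show that

$$H\le1-2f,\qquad f=\lfloor r/2\rfloor/r. \tag{25}$$

The right-hand side is zero for even $r$ and equals $1/r$ for odd $r$. The case $r=1$ is already covered, so let $r\ge2$. Put $r'=\lceil r/2\rceil$ and $\xi=e^{2\pi i/r}$.

The ratio $\chi_{n+1}\chi_{n-1}/\chi_n^2$ equals $\xi^{-j}$. Together with periodicity, this leaves finitely many possibilities for the sequence $\psi_n=\chi_n/\chi_0$, and we may assume it fixed.

*Interpolation of the phases.* Choose $m$ with $jm\equiv-1\pmod r$. By Eq. (14), $\psi_{n+m}=\psi_m\xi^n\psi_n$. The coefficients of the discrete Fourier expansion $\psi_n=\sum_{l\bmod r}\hat\psi_l\xi^{nl}$ are therefore

$$\hat\psi_l=\hat\psi_0\,\psi_m^{\,l}\,\xi^{-ml(l+1)/2}\ne0 .$$

Consider a square block of the matrix $(\hat\psi_{l-l'})$ with consecutive rows and columns and of size at most $r$. Up to nonzero row and column factors it is the Vandermonde matrix $(\xi^{mll'})$, so it is nonsingular.

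Now consider pairs of polynomials $(V,W)$ such that $V(\xi^n)=\psi_nW(\xi^n)$ for all $n$. If $\deg W<r'$ and $\deg V<r-r'$, comparison of the Fourier coefficients with $l=r-r',\dots,r-1$ gives $W=0$, and hence $V=0$. It follows that the pairs of degree less than $r'$ form a space of dimension at most $2r'-r$.

The pairs of degree at most $r'$ form a space of dimension at least $2r'+2-r$. Let $(V_\iota,W_\iota)$ be its basis. By the preceding count, the pairs of coefficients of degree $r'$ span $\mathbb C^2$. So do the pairs of constant terms, because a pair without constant terms can be divided by the variable.

*An auxiliary analytic function.* Put $\Xi=\exp[2\pi i(\mu+\frac12-z)/r]$, so that $\Xi(z_n)=\xi^n$. Define the vector $E$ with the components

$$E_\iota(z)=\frac{\bar\chi_0e^{-\varphi(z)}P(z)W_\iota(\Xi)-Q(z)V_\iota(\Xi)}{\Xi^r-1}.$$

In the strip $0<\operatorname{Re}z<\mu$ the denominator has only the simple zeros $z_n$, at which the numerators vanish. Thus $E$ is analytic there.

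Let $z=\mu y$, with $y$ in a compact subset of the strip $0<\operatorname{Re}y<1$. Then $\varphi\to0$ by Eq. (19). The vector $E$ is uniformly bounded for $|\operatorname{Im}z|\ge1$ and on the vertical lines midway between the points $z_n$. By the maximum principle it is bounded on the whole set. When $|\operatorname{Im}z|$ exceeds a constant, the two spanning properties give

$$\ln\|E\|=\ln\|(P,Q)\|-2\pi f\max(\operatorname{Im}z,0)+O(1). \tag{26}$$

*Passage to the limit.* We use the compactness theorem for subharmonic functions (Hörmander, 1983, Theorem 4.1.9). A sequence of such functions, locally uniformly bounded above in a domain, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{loc}$ to a subharmonic function.

Let $(P,Q)$ be a row of $J$, and put $v_\mu(y)=\mu^{-1}\ln\|(P,Q)(\mu y)\|$ for $\operatorname{Re}y>0$. Since $\sqrt2\,\|(P,Q)\|\ge|\det J|$ and $b(2\mu)\ge3^{-N}$, the values $v_\mu(2)$ are bounded below. We may thus assume that $v_\mu\to v$.

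Apply the same theorem to $\mu^{-1}\ln\|E(\mu y)\|$. By Eq. (26), the function $v-2\pi f\max(\operatorname{Im}y,0)$ is subharmonic in the strip. Hence the Riesz measure $\nabla^2v/(2\pi)$ is at least $f$ times the length measure on the interval $(0,1)$.

Let $\mathfrak m_\mu$ be the Riesz measure of $v_\mu$. These measures converge weakly to $\nabla^2v/(2\pi)$. The Riesz decomposition in the half-plane gives

$$\ln\|(P,Q)(z)\|\le\ln\sqrt2-\mu\int\ln\left|\frac{z+\mu\bar y}{z-\mu y}\right|d\mathfrak m_\mu(y).$$

The logarithm under the integral is positive. At $z=\mu^2/w$ with real $w$, its product with $\mu$ tends to $2w\operatorname{Re}y$ locally uniformly in $y$. Therefore

$$\ln\|(P_\infty,Q_\infty)(w)\|\le\ln\sqrt2-2wf\int_0^1y\,dy=\ln\sqrt2-fw .$$

This holds for both rows, so $|K_{12}K_{21}|\le2e^{-2fw}$. Lemma 1 gives Eq. (25), and Theorem 2 is proved. ∎

By Eqs. (15) and (17), the limiting heights $1$ and $1/3$ allowed by Eq. (25) are attained.

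## 5. Maximum amplification and the distance required for it

### 5.1. Dependence on the transmission parameter

Let us compare the true maximum with Eq. (5) through the ratio

$$G(\mu)=\frac1{a_{max}}\sup_{x\ge0,\ t}|A_2(x,t)| .$$

The smallest possible detuning is

$$\Delta(\mu)=\inf_{j\ge1}\Delta_j=\begin{cases}1/(2q),&\text{if }\mu\text{ has the odd denominator }q\text{ in lowest terms},\\[2pt]0,&\text{if }\mu\text{ is irrational or has an even denominator}.\end{cases} \tag{27}$$

**Theorem 3.** *Along any sequence $\mu\to\infty$,*

$$G\to1\iff\mu^2\Delta\to0,\qquad\qquad G\to0\iff\mu^2\Delta\to\infty. \tag{28}$$

*Proof.* If $\mu^2\Delta\to0$, then $\liminf G\ge1$ by Theorem 1, and $\limsup G\le1$ because $H\le1$. If $\mu^2\Delta\to\infty$, then $G\to0$ by Theorem 2.

For the converse statements, consider a sequence which satisfies Eq. (19) with $r=1$. Along a subsequence, $\chi_0\to\chi$ and $\varphi(\mu^2/w)\to\varphi_\infty(w)$. The latter is a polynomial in $1/w$ without a constant term, and the imaginary part of its linear coefficient is $\lim\mu^2\theta$. Lemma 2, applied to $P-\chi_0e^\varphi Q$, gives

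$$K(w)\begin{pmatrix}1\\-\chi e^{\varphi_\infty(w)}\end{pmatrix}=O(e^{-w}),\qquad w\to+\infty. \tag{29}$$

Suppose that $G\to0$ while $\mu^2\Delta$ is bounded along a subsequence. Take $X=\pi j/2$ with bounded $\mu^2\Delta_j$, and $\tau=0$. Since $\|u\|_\infty=o(\mu^2)$, Eq. (7) and its mirror show that $K$ is diagonal. Equation (29) then gives $\det K=O(e^{-2w})$, which contradicts $\det K=e^{-w}$.

Now suppose that $G\to1$, and choose points with $H=1$. By Section 4, every subsequence contains a further one for which $r=1$ and Eq. (29) holds. Equation (20) and $\det K=e^{-w}$ give $\operatorname{tr}K=2-w+O(w^2)$. For the unit vector $\mathbf e=(1,-\bar U)^T/\sqrt2$ we thus have

$$\mathbf e^*K\mathbf e=1+O(w^{3/2}),\qquad w\to+0 .$$

The harmonic function $\operatorname{Re}(1-\mathbf e^*K\mathbf e)$ is nonnegative and is $o(w)$ on the real axis. By Harnack's inequality it vanishes identically. Since $\|K\|\le1$, it follows that $\mathbf e^*K=\mathbf e^*$.

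Equation (29) now gives $1+U\chi e^{\varphi_\infty(w)}=O(e^{-w})$. This is possible only if $\varphi_\infty\equiv0$. Hence $\mu^2\theta\to0$, and so $\mu^2\Delta\to0$. ∎

Thus Eq. (5) is asymptotically exact for irrational $\mu$, for even denominators, and for odd denominators $q\gg\mu^2$. For odd $q\ll\mu^2$, including all integers, it fails even in the order of magnitude.

The parameter $\mu$ varies continuously and tends to infinity as the dimensionless depth before the step approaches $1.363$. Both regimes therefore occur arbitrarily close to this depth, and $G$ has the upper limit one and the lower limit zero.

### 5.2. Distance from the step

For a half-integer $\mu$, the amplitude $a_{max}-2a_{pw}$ is reached by the distance $x=L$. This is exceptional. Fix $0<\gamma<1$, and let $\mu$ be uniformly distributed over $[M,M+1]$ with large $M$. For an integer $\ell\ge1$, let $\Pi(\ell)$ be the probability that $|A_2|$ reaches $\gamma a_{max}$ in the interval $0\le x\le\ell L$. Then

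$$1-B_2\frac{M^2}\ell\le\Pi(\ell)\le B_2\frac\ell{M^2}, \tag{30}$$

where $B_2$ depends only on $\gamma$.

To obtain the upper bound, note that Theorem 2 requires $\Delta_j\le B/M^2$ for some $j\le2\ell/\gamma$. For each $j$ this event has probability at most $2B/M^2$.

For the lower bound, Theorem 1 shows that it suffices to have $\Delta_j\le\eta/M^2$ for some $j\le\ell$, where $\eta>0$ depends only on $\gamma$. By Dirichlet's theorem there is an irreducible fraction $p/q$ with $q\le\ell$ and $|q\mu-p|\le1/\ell$. For some $1\le j\le q$, the number $jp/q$ lies within $1/(2q)$ of a half-integer. Then

$$\Delta_j\le\frac1{2q}+\frac1\ell\le\frac3{2q}.$$

A failure therefore requires $q<3M^2/(2\eta)$. Each such $q$ accounts for a probability of at most $2/\ell$, which proves Eq. (30).

The typical distance to the first wave of height $\gamma a_{max}$ is thus of the order of

$$\mu^2L=\frac{\pi\mu^4}{2\alpha_2T^2a^2}. \tag{31}$$

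## 6. Conclusion

In this work the assumption that the secondary solitons eventually add up in phase has been replaced by an analysis of the phases which the step actually produces. For large $\mu$, waves comparable with the sum of the partial amplitudes arise only at the resonances (18). This leads to the criterion (28) and to the distance (31). The distance grows only as a power of the number of solitons, because one arithmetic condition synchronizes them all.

The rational distances recall the fractional Talbot effect, which also originates from quadratic phases (Berry & Klein, 1996). In the linear effect, the images of order $r$ have the relative height $r^{-1/2}$. Here the limiting height is at most $1/r$ for odd $r$ and is zero for even $r$.

Several questions remain open. The constants in Theorem 2 come from a compactness argument and are not explicit. For integer $\mu$ we have proved that the amplification is $o(\mu)$, but have not found its true growth rate. We also do not know whether the height $1/r$ is attained for $r\ge5$. Since Theorems 2 and 3 are asymptotic, they do not conflict with the agreement found by Ducrozet et al. (2021) for up to three solitons.

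All the results refer to the NLS model, which requires the amplified wave to remain of small steepness. The resonances are narrow, and higher-order effects or dissipation may shift or destroy them. Within the model the particular form of $T$ plays no role, so the results also apply to rapid wave pumping and to junctions of optical fibres.

## Data Availability

No numerical or experimental data were produced in this study.
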